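\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\val}{val}
\newcommand{\G}{\mathbf G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\nat}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ps}{{\tilde s}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Esc}{\mathrm{Esc}}

\title{Sortable and Shift-Affine Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gimbert and Kelmendi proved that the maximizer in a finite turn-based stochastic game has a deterministic and stationary optimal strategy whenever the payoff function is shift-invariant and submixing. We weaken both hypotheses strictly, and we allow any countable arena in which the maximizer has finitely many choices. A prefix may now act on the payoff by an affine map (shift-affine). A shuffle may pay more than its parts, provided that its factors can be distributed online into piles, one of which pays as much (sortable). The new condition is exact in two senses. For $\omega$-regular payoff functions it is necessary as well as sufficient, which yields a lift from Markov decision processes to stochastic games and a polynomial-time test for $\omega$-regular objectives. For arbitrary shift-invariant Borel objectives, sortability with finitely many piles is equivalent to a robust form of positionality.
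\end{abstract}

\tableofcontents

\section{Introduction}

In a turn-based stochastic game two players move a token through a graph. The owner of the current state picks an action, the action produces some colours, and the next state is drawn at random. A payoff function turns the resulting infinite word of colours into a number. Player~1, the maximizer, wants its expectation to be large, and Player~2, the minimizer, wants it to be small.

A strategy may depend on the whole past and may toss coins. For many payoff functions the maximizer needs neither ability: in every finite arena he can play optimally by fixing one action in each state. Such payoff functions are called \emph{half-positional}. This paper looks for the property of a payoff function that is responsible for this.

\paragraph*{Context.}
Since Shapley's work on discounted games~\cite{Sha53}, half-positionality has been established for many individual payoff functions. Gimbert and Kelmendi~\cite[Theorem~1.1]{GK23} gave a common explanation: $f$ is half-positional if it is \emph{shift-invariant}, meaning that finite prefixes are irrelevant, and \emph{submixing}, meaning that a shuffle of two words never pays more than both of them. This covers parity, limsup and mean-payoff games, among others.

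Neither hypothesis is necessary. Discounted payoffs depend on prefixes, and submixing tends to fail once the order of nearby colours matters. Take the objective $W_{aa}$ of seeing the factor $aa$ only finitely often. The winning word
\begin{equation}\label{eq:shuffle}
 (ab)^\omega=\underline{a}\;b\;\bigl(\underline{a}\;ba\;\underline{b}\;a\;\underline{ba}\;b\bigr)^\omega
\end{equation}
is a shuffle of the losing words $(aabb)^\omega$ and $(bbaa)^\omega$. So no submixing function agrees with $W_{aa}$, even on periodic words. Yet $W_{aa}$ is half-positional.

\paragraph*{Contributions.}
We replace submixing by a condition that can be described as follows. A dealer hands out finite words one at a time, each on the left or on the right. When the side has been announced, but before the word is shown, a sorter chooses a pile on that side, and the word is appended to that pile. An objective $W$ is \emph{sortable} if the sorter can ensure that, whenever the concatenation of all the words lies in $W$, so does one of the piles. A payoff function is sortable if all the sets $\{f>t\}$ are. Submixing is the case in which one pile per side is enough. For $W_{aa}$ two piles per side are enough: the sorter chooses according to the last letter dealt.

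We replace shift-invariance by the requirement that $f$ be \emph{shift-affine}: each colour $c$ has a factor $\lambda_c\in[0,1]$ such that, for all $u$,
\begin{equation}\label{eq:affine}
 f(cu)=\lambda_c f(u)+(1-\lambda_c)f(c^\omega).
\end{equation}
Such a function has a shift-invariant part, its \emph{tail}, which is $f$ itself when $f$ is shift-invariant.

\begin{theorem}\label{thm:main}
A shift-affine payoff function with a sortable tail is half-positional. It is even locally positional, and so Player~1 has a deterministic and stationary optimal strategy in every countable arena in which he has finitely many choices.
\end{theorem}

\emph{Locally positional} means that, in any countable arena, Player~1 can commit to single actions in any finite set of finitely branching states without lowering any value. The proof is short and uses no determinacy theorem.

Our second result shows that the hypotheses cannot be weakened for payoff functions defined by finite automata.

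\begin{theorem}\label{thm:regular}
For an $\omega$-regular payoff function $f$ the following are equivalent.
\begin{enumerate}
\item $f$ is half-positional.
\item Player~1 has a deterministic and stationary optimal strategy in every finite Markov decision process.
\item $f$ is shift-affine, and $f((xy)^\omega)\le\max\{f(x^\omega),f(y^\omega)\}$ for all non-empty finite words $x,y$.
\item $f$ is shift-affine and its tail is sortable.
\end{enumerate}
\end{theorem}

In particular, a shift-invariant $\omega$-regular objective that is half-positional in deterministic games remains so in stochastic games (Corollary~\ref{cor:ptime}).

Our third result is a converse that assumes no regularity. Every locally positional payoff function is shift-affine (Proposition~\ref{prop:affine}), so the question is about sortability. Call $W$ \emph{finitely sortable} if the sorter can succeed while using finitely many piles on each deal. An \emph{extension} of $W$ is an objective $(W\cap K)\cup V$, where $K$ is a co-B\"uchi condition, $V$ is shift-invariant and submixing, and both read an additional component of the colours.

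\begin{theorem}\label{thm:converse}
A shift-invariant Borel objective is finitely sortable if and only if all its extensions are locally positional.
\end{theorem}

The objectives covered by~\cite{GK23} form a class of shift-invariant, locally positional objectives that is closed under extensions. The finitely sortable objectives form the largest such class. We do not claim that sortability is necessary for half-positionality on finite arenas alone, outside the $\omega$-regular case.

\paragraph*{Related work.}
The closest work is~\cite{GK23}, which extends Gimbert's theorem for Markov decision processes~\cite{Gim07} and Kopczy\'nski's theorem for concave conditions in deterministic games~\cite{Kop06}. We take from it the plan of the proof: split the game at a pivot state, improve the minimizer's strategies by resetting them, and merge them. There, one strategy per subgame is merged. Here, countably many are, under the direction of the sorter, and this calls for a different guarantee from the reset strategy.

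The other general tool for stochastic games is the lift of Gimbert and Zielonka~\cite{GZ16}, extended to arena-independent memory in~\cite{BORV23}. To yield stationary strategies it needs \emph{both} players to have them in their one-player games, which fails for $W_{aa}$. One-player stochastic games are characterised in~\cite{Zie10,BORV23}. Dantam and Mayr~\cite{DM26} recently proved memory lower bounds for the opponent in the setting of~\cite{GK23}.

More is known for deterministic games. Sufficient conditions are given in~\cite{Kop06,BFMM11}, and positionality on infinite arenas is studied through monotone graphs in~\cite{Ohl23,OS24,Sun26}. Casares and Ohlmann~\cite{CO26} characterised the positional $\omega$-regular objectives; see also~\cite{CI,NP26}. Theorem~\ref{thm:regular} is a stochastic counterpart of their result, and its proof uses their one-to-two-player lift. The inequality in its third item is a form of the selectivity of~\cite{GZ05}. Proposition~\ref{prop:affine} is an expected-utility argument, close to Kozachinskiy's treatment of continuous payoffs in Markov decision processes~\cite{Koz23}.

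\paragraph*{Organisation of the paper.}
Section~\ref{sec:prelims} contains the definitions and Section~\ref{sec:examples} the examples. Section~\ref{sec:reset} builds the strategy that the minimizer uses on a single pile. Theorems~\ref{thm:main}, \ref{thm:regular} and~\ref{thm:converse} are proved in Sections~\ref{sec:main}, \ref{sec:regular} and~\ref{sec:converse}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Games}
Let $C$ be a countable set of colours. Throughout, countable includes finite.

\begin{definition}[Arena]
An arena consists of a countable set of states $S=S_1\uplus S_2$, a non-empty countable set of actions $A(s)$ for each state $s$, and, for each $a\in A(s)$, a probability distribution $p(s,a)$ on $S$ and a label $\ell(s,a)\in C^*$. A \emph{play} is a finite or infinite sequence $s_0a_1s_1\cdots$ with $a_{n+1}\in A(s_n)$ and $p(s_n,a_{n+1})(s_{n+1})>0$; finite plays end in a state. Its label is the concatenation of the words $\ell(s_n,a_{n+1})$. We require infinite plays to have infinite labels.
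\end{definition}

Colours on states or on actions, as in~\cite{GK23}, are a special case. An arena is \emph{finite} if $S$ and all $A(s)$ are finite, and \emph{deterministic} if all $p(s,a)$ are Dirac distributions. It is a \emph{Markov decision process} (MDP) if each state in $S_2$ has one action. Player~1 has \emph{finitely many choices} if $\sum_{s\in S_1}(|A(s)|-1)<\infty$.

A \emph{payoff function} is a bounded Borel function $f:C^\omega\to\mathbb R$. We apply it to plays through their labels. A \emph{game} is an arena together with a payoff function. An \emph{objective} is a Borel set $W\subseteq C^\omega$, identified with its indicator function. A \emph{co-B\"uchi} objective asks that there be only finitely many positions whose colour lies in a given set. A payoff function is \emph{$\omega$-regular} if $C$ is finite, $f$ takes finitely many values, and each set $\{f=t\}$ is an $\omega$-regular language.

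\paragraph{Strategies}
A strategy for Player~$i$ maps each finite play ending in a state $s\in S_i$ to a distribution on $A(s)$. It is \emph{deterministic and stationary} if it always picks the same action in $s$. We write $\sigma$ for strategies of Player~1 and $\tau$ for those of Player~2. Together with an initial state $s$ they define a probability measure $\PP_s^{\sigma,\tau}$ on infinite plays, with expectation $\E_s^{\sigma,\tau}$. If $h$ ends where $g$ starts, then $hg$ is their concatenation, and $\sigma[h]$ is the strategy $g\mapsto\sigma(hg)$.

\paragraph{Values and optimal strategies}
For a game $\G$ put
\[
 \val(\G)(s)=\inf_\tau\sup_\sigma\E_s^{\sigma,\tau}[f].
\]
In finite arenas the infimum and the supremum commute~\cite{Mar98}, but we shall not need this. A strategy $\sigma$ is \emph{optimal} if $\E_s^{\sigma,\tau}[f]\ge\val(\G)(s)$ for all $s$ and $\tau$.

\begin{definition}[Half-Positional, Locally Positional]
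A payoff function is \emph{half-positional} if Player~1 has a deterministic and stationary optimal strategy in every finite arena. It is \emph{locally positional} if, for every arena and every finite set $F\subseteq S_1$ of states with finitely many actions, one can delete all actions but one in each state of $F$ without changing the value of any state.
\end{definition}

If $f$ is locally positional and Player~1 has finitely many choices, let $F$ be the set of states where he has a choice. After the deletion he has only one strategy, and it is optimal in the original game. Thus locally positional implies half-positional.

\paragraph{Shift-affine and sortable}
Recall that $f$ is \emph{shift-invariant} if $f(cu)=f(u)$ for all $c\in C$ and $u\in C^\omega$. It is \emph{submixing} if
\[
 f(u_1v_1u_2v_2\cdots)\le\max\{f(u_1u_2\cdots),f(v_1v_2\cdots)\}
\]
for all non-empty finite words $u_n,v_n$.

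\begin{definition}[Shift-Affine, Tail]
A payoff function $f$ is \emph{shift-affine} if there are $\lambda_c\in[0,1]$ satisfying~\eqref{eq:affine}. They are unique unless $f$ is constant, in which case we take $\lambda_c=1$. The \emph{tail} of $f$ is
\[
 f_\infty(c_0c_1\cdots)=
 \begin{cases}
 \lim_n f(c_nc_{n+1}\cdots)&\text{if }\sum_n(1-\lambda_{c_n})<\infty,\\
 \inf f&\text{otherwise.}
 \end{cases}
\]
\end{definition}

The limit exists because $|f(cu)-f(u)|\le2\|f\|_\infty(1-\lambda_c)$. The tail is bounded, Borel and shift-invariant.

A \emph{deal} is an infinite sequence $(i_1,w_1)(i_2,w_2)\cdots$ of \emph{sides} $i_n\in\{1,2\}$ and words $w_n\in C^+$. Its \emph{word} is $w_1w_2\cdots$. A \emph{rule} is a function that computes a number $k_n\in\nat$ from $(i_1,w_1),\dots,(i_{n-1},w_{n-1})$ and $i_n$. The \emph{pile} $(i,k)$ is the concatenation, in order, of the words $w_n$ with $(i_n,k_n)=(i,k)$. A rule is \emph{finite} if it uses finitely many piles on each deal.

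\begin{definition}[Sortable]
A rule \emph{sorts} a shift-invariant objective $W$ if every deal whose word is in $W$ has an infinite pile that is in $W$. A shift-invariant payoff function $f$ is \emph{sortable} if, for each real $t$, some rule sorts $\{f>t\}$. It is \emph{finitely sortable} if these rules can be chosen finite.
\end{definition}

The constant rule $k_n=0$ sorts $\emptyset$ and $C^\omega$. Hence an objective is sortable exactly when some rule sorts it.

\section{Applications and Examples}\label{sec:examples}

\subsection{Recovering Known Results}

\begin{lemma}\label{lem:submixing}
Every finite rule sorts every shift-invariant and submixing objective.
\end{lemma}
\begin{proof}
Let the word of a deal belong to such an objective $V$. Discard a prefix of the deal so that only infinite piles remain. If several remain, the remaining word is a shuffle of one pile with the word formed by all the others, so one of these two words is in $V$. Conclude by induction on the number of piles.
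\end{proof}

If $f$ is shift-invariant and submixing, then so is each set $\{f>t\}$, and the constant rule sorts it. Theorem~\ref{thm:main} therefore contains the main theorem of~\cite{GK23}. It also extends that theorem to arenas in which the minimizer and chance have infinitely many states and moves.

With finitely many colours $(r,\lambda)$, where $0\le\lambda<1$, the discounted payoff satisfies $f((r,\lambda)u)=r+\lambda f(u)$. It is shift-affine and its tail is constant. Reachability and safety are shift-affine too, with factors $0$ and $1$; their tails are constant and co-B\"uchi respectively.

\subsection{Other Examples}

Over $C=\{a,b\}$, the objective $W_{aa}$ is sorted by the rule in which $k_n$ records the last letter of $w_{n-1}$. Indeed, suppose that the word of the deal is in $W_{aa}$. Almost all the $w_n$ avoid $aa$. If infinitely many of them end in $a$, some pile that records $a$ is infinite, and almost all of its words start with $b$. Otherwise almost all words end in $b$, and any infinite pile will do. The minimizer needs memory or randomisation for $W_{aa}$: given two loops labelled $ab$ and $ba$, he has to use both.

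This is an instance of a general fact. A \emph{monotone automaton} is a finite chain $0<1<\dots<N$, with $N\ge1$, on which each colour acts by a non-decreasing map that fixes $0$. An infinite word is \emph{safe} if its run from $N$ avoids $0$. Suffixes of safe words are safe. The words that have a safe suffix form a \emph{monotonic} objective. These objectives, and the idea of looking at a least state, come from Kopczy\'nski's work on deterministic games~\cite{Kop06}.

\begin{proposition}\label{prop:monotonic}
Every countable union of monotonic objectives is sortable.
\end{proposition}
\begin{proof}
List the automata as $M_0,M_1,\dots$, each appearing infinitely often. In phase $m$ the rule feeds the words dealt to $M_m$, starting from its top state. It chooses a pile number that encodes $(m,q)$, where $q$ is the current state. If the run reaches $0$, phase $m+1$ begins with the next word.

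Suppose that the word of the deal has a safe suffix for one of the automata. Then some phase $m$ never ends. Let $q>0$ be the least state that occurs infinitely often between two words. One of the two piles numbered $(m,q)$ is infinite, and almost all of its words lead from $q$ to a state $\ge q$. By monotonicity this pile has a safe suffix.
\end{proof}

For a quantitative example, let the colours be integers and consider the \emph{asymptotic drawdown}
\[
 d(c_0c_1\cdots)=\lim_{m\to\infty}\ \sup_{m\le j\le n}\ -(c_j+\dots+c_{n-1})\ \in\nat\cup\{\infty\}.
\]
The objective $\{d\le N\}$ is monotonic: the automaton is a battery of capacity $N+1$ that stays empty once it is empty. So $1/(1+d)$ is sortable, and hence half-positional. It is not submixing, as~\eqref{eq:shuffle} shows with $a=-1$ and $b=1$.

\subsection{The Class of Sortable Functions}

\begin{proposition}\label{prop:closure}
Let $K$ be a co-B\"uchi objective and let $V$ be a shift-invariant and submixing objective. A finite rule that sorts $W$ also sorts $(W\cap K)\cup V$. In particular, if $f$ is finitely sortable and $g$ is shift-invariant and submixing, then $\max\{f,g\}$ is finitely sortable.
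\end{proposition}
\begin{proof}
If the word of a deal is in $K$, so are all its infinite piles. If it is in $V$, apply Lemma~\ref{lem:submixing}. For the last statement, take $W=\{f>t\}$, $K=C^\omega$ and $V=\{g>t\}$.
\end{proof}

Section~\ref{sec:regular} shows that half-positional, shift-invariant, $\omega$-regular payoff functions are finitely sortable. The maximum of any of them with, say, the (limsup) mean payoff is therefore half-positional. Such closure properties do not come for free: half-positionality on finite arenas is not preserved by unions~\cite{Koz24}. One known half-positional function that we do not recover is the liminf variant of the mean payoff, which is also outside the scope of~\cite{GK23}.

\section{Reset Strategies}\label{sec:reset}

Discounting will be simulated by stopping the game, so we enlarge the model slightly. In a \emph{game with sinks}, $f$ is shift-invariant and some states $z$, the sinks, have a self-loop as their only action. They carry uniformly bounded rewards $r(z)$. The payoff $\varphi$ of an infinite play is $r(z)$ if the play reaches a sink $z$, and is given by $f$ otherwise. Removing a prefix of a play does not change $\varphi$.

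Fix such a game $\G$ and a \emph{pivot} $\ps\in S_1$ that is not a sink. In this section all plays start in $\ps$. A \emph{loop} is a finite play that ends in $\ps$, possibly the trivial play $\ps$. An \emph{excursion} is a play that either ends at its first return to $\ps$, or is infinite and never returns. An infinite play is \emph{recurrent} (the event $\Rec$) if it visits $\ps$ infinitely often. Otherwise it \emph{escapes} (the event $\Esc$), and its last excursion is infinite.

A pile may stop receiving words, so we let Player~1 quit at the pivot. A \emph{quitting strategy} is like a strategy of Player~1, except that after a loop $h$ the sum $\sum_a\sigma(h)(a)$ may be less than $1$. With the remaining probability the play ends at $h$. Then $\PP^{\sigma,\tau}_\ps$ is a probability measure on the set of loops and infinite plays.

\begin{lemma}\label{lem:reset}
Let $v=\val(\G)(\ps)$, $t>v$ and $\delta>0$. Player~2 has a strategy $\hat\tau$ such that, for every quitting strategy $\sigma$,
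\begin{align}
 \PP_\ps^{\sigma,\hat\tau}(\Rec\text{ and }\varphi>t)&=0,\label{eq:rec}\\
 \E_\ps^{\sigma,\hat\tau}\bigl[(\varphi-v)\one_\Esc\bigr]&\le\delta.\label{eq:esc}
\end{align}
\end{lemma}

The construction is a variant of the reset strategy of~\cite[Section~4]{GK23}; related arguments appear in~\cite{Mas15,FHMP21}. We reset only at the pivot. The bound~\eqref{eq:esc} is the one that can be summed over infinitely many piles.

\begin{proof}
Decreasing $\delta$, we may assume that $\gamma=t-v-\delta$ is positive. Choose $\tau$ with $\sup_\sigma\E_\ps^{\sigma,\tau}[\varphi]\le v+\delta$. For a loop $m$ put
\[
 U(m)=\sup_\sigma\E_\ps^{\sigma,\tau[m]}[\varphi].
\]
Both suprema range over ordinary strategies. The function $U$ is bounded, $U\ge v$, and $U(\ps)\le v+\delta$. If $e$ denotes the first excursion, then for every loop $m$ and ordinary $\sigma$,
\begin{equation}\label{eq:step}
 \E_\ps^{\sigma,\tau[m]}\bigl[\varphi\,\one_{e\text{ infinite}}+U(me)\,\one_{e\text{ finite}}\bigr]\le U(m).
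\end{equation}
Indeed, Player~1 can follow $\sigma$ during $e$ and then obtain as nearly as he likes $U(me)$ against $\tau[me]$.

The strategy $\hat\tau$ stores a loop $m$, initially $\ps$, and plays the next excursion according to $\tau[m]$. If that excursion $e$ is finite, the memory becomes $me$ when $U(me)\le t$. When $U(me)>t$ it becomes $\ps$, and we say that a \emph{reset} occurs.

\medskip\noindent\emph{Counting resets.}
Fix a quitting strategy $\sigma$ and work under $\PP_\ps^{\sigma,\hat\tau}$. Let $R_n$ be the number of resets caused by the first $n$ excursions. Put $X_0=U(\ps)$ and
\[
 X_n=\begin{cases}
 U(\text{memory after excursion }n)&\text{if excursion $n$ is finite,}\\
 \varphi&\text{if excursion $n$ is infinite,}\\
 X_{n-1}&\text{if there is no excursion $n$.}
 \end{cases}
\]
If excursion $n$ is a finite excursion $e$ that starts with memory $m$, then
\[
 X_n+\gamma(R_n-R_{n-1})\le U(me).
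\]
Without a reset this is an equality, and with a reset the left side is $U(\ps)+\gamma\le t<U(me)$.

Condition on the first $n-1$ excursions and on the existence of excursion $n$. The latter is then distributed as the first excursion under $\tau[m]$ and some ordinary strategy of Player~1. By~\eqref{eq:step}, the conditional expectation of $X_n+\gamma(R_n-R_{n-1})$ is at most $U(m)=X_{n-1}$. If there is no excursion $n$, neither $X$ nor $R$ changes. By induction,
\begin{equation}\label{eq:count}
 \E[X_n]+\gamma\,\E[R_n]\le v+\delta .
\end{equation}
The $X_n$ are uniformly bounded, so almost surely there are finitely many resets.

\medskip\noindent\emph{Proof of~\eqref{eq:esc}.}
Let $\Esc_n$ be the event that one of the first $n$ excursions is infinite. We have $X_n=\varphi$ on $\Esc_n$ and $X_n\ge v$ elsewhere. So~\eqref{eq:count} gives $\E[(\varphi-v)\one_{\Esc_n}]\le\delta$. Let $n\to\infty$.

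\medskip\noindent\emph{Proof of~\eqref{eq:rec}.}
Let $Z$ be the set of recurrent plays with $\varphi>t$ in which every prefix $g$ that is a loop satisfies $U(g)\le t$. We claim that $\PP_\ps^{\sigma',\tau}(Z)=0$ for every quitting strategy $\sigma'$.

Suppose first that $\sigma'$ is ordinary. By L\'evy's upward theorem~\cite[Chapter~14]{Wil91}, the conditional expectation of $\varphi$ given the first $n$ steps converges to $\varphi$ almost surely. Whenever these steps form a loop $g$, it equals $\E_\ps^{\sigma'[g],\tau[g]}[\varphi]\le U(g)$. On $Z$ it is thus at most $t$ for infinitely many $n$, so $Z$ is null. For general $\sigma'$, give the quitting probability to an arbitrary action. This does not decrease the measure of any cylinder of infinite plays. Hence it does not decrease the measure of any open set of infinite plays, nor, by outer regularity, of any Borel set of them. The claim follows.

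The strategies $\hat\tau$ and $\tau$ agree until the first reset, and plays in $Z$ cause none. So the claim also holds with $\hat\tau$ in place of $\tau$. Finally, a recurrent play with $\varphi>t$ and finitely many resets lies in $hZ$, where $h$ is the prefix that ends with the last reset, or $h=\ps$ if there is none. For such $h$ we have $\hat\tau[h]=\hat\tau$, so
\[
 \PP_\ps^{\sigma,\hat\tau}(hZ)\le\PP_\ps^{\sigma[h],\hat\tau}(Z)=0 .
\]
There are countably many loops $h$, and~\eqref{eq:rec} follows.
\end{proof}

\section{Half-Positional Games}\label{sec:main}

Following~\cite{GK23}, partition the actions at a pivot $\ps\in S_1$ into non-empty sets $A_1$ and $A_2$, and let $\G_i$ be the game in which only $A_i$ is available at $\ps$. The pair $(\G_1,\G_2)$ is a \emph{split} of $\G$ on $\ps$. The main theorem reduces to the following statement.

\begin{theorem}\label{thm:split}
Let $\G$ be a game with sinks whose payoff function is shift-invariant and sortable. Let $(\G_1,\G_2)$ be a split on $\ps$ with $\val(\G_1)(\ps)\ge\val(\G_2)(\ps)$. Then $\val(\G)(s)=\val(\G_1)(s)$ for every state $s$.
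\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in~\cite{Sha53}, we read the factors $\lambda_c$ as probabilities of continuing. For a finite word $w$, let $\lambda_w$ be the product of the factors of its letters. By~\eqref{eq:affine}, $f(wu)-\lambda_wf(u)$ does not depend on $u$. Evaluating it at $u=w^\omega$ gives
\[
 f(wu)=\lambda_wf(u)+(1-\lambda_w)f(w^\omega),
\]
where the last term is read as $0$ if $w$ is empty. Let $w_1,w_2,\dots$ be the labels of the steps of an infinite play, and put $\Lambda_n=\lambda_{w_1}\cdots\lambda_{w_n}$. Then
\[
 f(w_1w_2\cdots)=\sum_{j=1}^n(\Lambda_{j-1}-\Lambda_j)f(w_j^\omega)+\Lambda_nf(w_{n+1}w_{n+2}\cdots).
\]
If $\Lambda_\infty=\lim_n\Lambda_n$ is zero, the last term tends to $0$. Otherwise the series in the definition of the tail converges. In both cases
\begin{equation}\label{eq:stopping}
 f(w_1w_2\cdots)=\sum_{j\ge1}(\Lambda_{j-1}-\Lambda_j)f(w_j^\omega)+\Lambda_\infty f_\infty(w_1w_2\cdots).
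\end{equation}

Given a game $\G$ with payoff $f$, build a game with sinks $\G'$ with payoff $f_\infty$. An action with label $w$ now leads with probability $1-\lambda_w$ to a new sink with reward $f(w^\omega)$, and otherwise behaves as before. Strategies of $\G$ induce strategies of $\G'$, and all strategies of $\G'$ arise in this way. A play of $\G'$ can be sampled by sampling a play of $\G$ and stopping it at step $j$ with probability $\Lambda_{j-1}-\Lambda_j$. By~\eqref{eq:stopping}, each pair of strategies has the same expected payoff in the two games. So the games have the same values, and this remains true when the same actions are deleted from both.

Let $F\subseteq S_1$ be a finite set of states with finitely many actions. As long as a state of $F$ has two actions or more, Theorem~\ref{thm:split} lets us delete some of them from $\G'$ without changing any value. After finitely many steps each state of $F$ has one action. Hence $f$ is locally positional.
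\end{proof}

It remains to prove Theorem~\ref{thm:split}. Put $v_i=\val(\G_i)(\ps)$, so that $v_1\ge v_2$. Fix $t>v_1$, $\delta>0$, and a rule that sorts $\{f>t\}$.

\subsection{Projecting a Play onto the Piles}

Cut a play of $\G$ from $\ps$ into excursions. The side $i_n$ of excursion $n$ is the index of the set $A_i$ that contains its first action. If the excursion is finite, its label $w_n$ is not empty, since otherwise repeating it would give an infinite play with a finite label. The rule therefore assigns a pile $(i_n,k_n)$ to every excursion, including an infinite last one. This pile is known as soon as the first action of the excursion has been played.

Let $\Pi_{i,k}$ be the concatenation of the excursions assigned to $(i,k)$. It is a loop or an infinite play of $\G_i$.

\begin{lemma}\label{lem:link}
If the play escapes, then exactly one $\Pi_{i,k}$ escapes, and it has the same payoff. If the play is recurrent, then no $\Pi_{i,k}$ escapes; if moreover $\varphi>t$, then some $\Pi_{i,k}$ is recurrent and $\varphi(\Pi_{i,k})>t$.
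\end{lemma}
\begin{proof}
An infinite excursion is a suffix both of the play and of the one projection that receives it. A recurrent play has no infinite excursion and meets no sink. Its excursions form a deal, and the rule sorts $\{f>t\}$.
\end{proof}

\subsection{The Merge Strategy}

For each pile $(i,k)$, let $\tau_{i,k}$ be the strategy given by Lemma~\ref{lem:reset} for the game $\G_i$, the threshold $t$ and the error $\delta2^{-k}$.

\begin{definition}[Merge Strategy]
Let $g$ be a finite play of $\G$ from $\ps$ that ends in $S_2$. Let $(i,k)$ be the pile of its current excursion, and let $h$ be the concatenation of the excursions of $g$ assigned to $(i,k)$, including the unfinished one. Put $\tau^\sharp(g)=\tau_{i,k}(h)$.
\end{definition}

Each pile, seen in isolation, is a play of a subgame against some opponent. The proof adapts the conditioning argument of~\cite[Section~5]{GK23}.

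\begin{lemma}\label{lem:law}
For every strategy $\sigma$ in $\G$ and every pile $(i,k)$ there is a quitting strategy $\sigma'$ in $\G_i$ such that the law of $\Pi_{i,k}$ under $\PP_\ps^{\sigma,\tau^\sharp}$ is $\PP_\ps^{\sigma',\tau_{i,k}}$.
\end{lemma}
\begin{proof}
Let $h$ be a finite play of $\G_i$ from $\ps$ to $s$, and let $a$ be an action available at $s$ in $\G_i$. Write $\mu(h)$ and $\mu(ha)$ for the probabilities that $\Pi_{i,k}$ begins with $h$ and with $ha$. Clearly $\mu(\ps)=1$ and $\sum_a\mu(ha)\le\mu(h)$.

Decompose the event that $\Pi_{i,k}$ begins with $ha$ according to the play of $\G$ up to that occurrence of $a$. Once an action has been played, its pile does not depend on the future. So the event is a disjoint union of cylinders $ga$, where $g$ ends in $s$. On each of them the next state of the play is the next state of $\Pi_{i,k}$. Hence
\[
 \mu(has')=\mu(ha)\,p(s,a)(s').
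\]
If $s\ne\ps$, the event that $\Pi_{i,k}$ begins with $h$ is likewise a disjoint union of cylinders $g$, where $g$ ends inside an excursion assigned to $(i,k)$ and has projection $h$. On each of them the next action of the play is the next action of $\Pi_{i,k}$. Hence $\sum_a\mu(ha)=\mu(h)$. If $s\in S_2$, the definition of $\tau^\sharp$ also gives
\[
 \mu(ha)=\mu(h)\,\tau_{i,k}(h)(a).
\]
For $s\in S_1$ put $\sigma'(h)(a)=\mu(ha)/\mu(h)$, with an arbitrary choice if $\mu(h)=0$. This is a quitting strategy. By induction on $h$, the two measures give the same probability to the event that the play begins with $h$. These events, with the empty set, form a $\pi$-system that generates the $\sigma$-field.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

The inequality $\val(\G)\ge\val(\G_1)$ holds because $\G_1$ only restricts Player~1. We prove the opposite inequality, first at the pivot.

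Fix $\sigma$ and work under $\PP_\ps^{\sigma,\tau^\sharp}$. By Lemma~\ref{lem:law} and~\eqref{eq:rec}, almost surely no $\Pi_{i,k}$ is recurrent with payoff above $t$. By Lemma~\ref{lem:link}, $\varphi\le t$ almost surely on $\Rec$. Using the same two lemmas, the inequality $t\ge v_i$, and~\eqref{eq:esc}, we get
\begin{align*}
 \E[\varphi]-t&\le\E\bigl[(\varphi-t)\one_\Esc\bigr]
 =\sum_{i,k}\E\bigl[(\varphi(\Pi_{i,k})-t)\,\one_{\Pi_{i,k}\text{ escapes}}\bigr]\\
 &\le\sum_{i,k}\delta2^{-k}=4\delta .
\end{align*}
As $t>v_1$ and $\delta>0$ are arbitrary, $\val(\G)(\ps)=v_1$.

Now let $s$ be any state and let $\epsilon>0$. Choose $\tau_1$ that concedes at most $\val(\G_1)(s)+\epsilon$ from $s$ in $\G_1$, and $\tau'$ that concedes at most $v_1+\epsilon$ from $\ps$ in $\G$. Let $\tau$ follow $\tau_1$ until the first visit to $\ps$, and start $\tau'$ there.

Given $\sigma$ in $\G$, let $\sigma_1$ follow $\sigma$ until the first visit to $\ps$. After a play $h$ that ends with this visit, $\sigma_1$ switches to a strategy of $\G_1$ that earns at least $v_1-\epsilon$ against $\tau_1[h]$. Such a strategy exists by the definition of $v_1$. The pairs $(\sigma,\tau)$ and $(\sigma_1,\tau_1)$ agree until $\ps$ is reached. After that, the first yields at most $v_1+\epsilon$ in expectation and the second at least $v_1-\epsilon$. So
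\[
 \E_s^{\sigma,\tau}[\varphi]\le\E_s^{\sigma_1,\tau_1}[\varphi]+2\epsilon\le\val(\G_1)(s)+3\epsilon .
\]
This holds for all $\sigma$, and $\epsilon$ is arbitrary. \qed

\section{From Markov Decision Processes to Two-player Games}\label{sec:regular}

We now prove Theorem~\ref{thm:regular}, beginning with the necessity of~\eqref{eq:affine}.

\begin{proposition}\label{prop:affine}
Suppose that Player~1 has a deterministic and stationary optimal strategy for $f$ in every MDP in which he has finitely many choices. Then $f$ is shift-affine. If $f$ is $\omega$-regular, it suffices to assume this for finite MDPs.
\end{proposition}
\begin{proof}
Assume that $f$ is not constant, fix $c\in C$, and let $P\subseteq\mathbb R^2$ be the convex hull of the points $(f(u),f(cu))$. Each point of $P$ is the mean of $(f(u),f(cu))$ under a lottery on finitely many words $u$.

Suppose that $P$ contains $(x,y)$ and $(x',y')$ with $x<x'$ and $y>y'$. Take a state $\ps\in S_1$ with two actions that have empty labels. Each draws a word from one of the two lotteries, and a chain of states then spells that word. Add a state $s_0$ whose only action has label $c$ and leads to $\ps$. Only the second lottery is optimal from $\ps$, and only the first is optimal from $s_0$. This contradicts the hypothesis. If $f$ is $\omega$-regular, the words $u$ that give a prescribed point $(f(u),f(cu))$ form an $\omega$-regular language. They can therefore be chosen ultimately periodic, and the MDP finite.

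So $P$ contains no such pair. It thus has empty interior and lies on a line. As $f$ is not constant, the line is not vertical, and $f(cu)=\lambda f(u)+\beta$ with $\lambda\ge0$. The range of $u\mapsto f(cu)$ is contained in that of $f$, so $\lambda\le1$. Taking $u=c^\omega$ gives $\beta=(1-\lambda)f(c^\omega)$.
\end{proof}

Call a finite deterministic arena \emph{simple} if every label is a single colour. We use the following result.

\begin{theorem}[Casares and Ohlmann~\cite{CO26}]\label{thm:co}
Let $W$ be an $\omega$-regular objective. Suppose that in every simple arena with $S_2=\emptyset$, Player~1 has a deterministic and stationary strategy that wins from all the states from which he can win. Then the same is true in every simple arena. This property can be decided in polynomial time from a deterministic parity automaton for $W$.
\end{theorem}

\begin{lemma}\label{lem:regular}
Let $W$ be a shift-invariant $\omega$-regular objective such that, for all $x,y\in C^+$,
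\begin{equation}\label{eq:twoloops}
 (xy)^\omega\in W\quad\Longrightarrow\quad x^\omega\in W\ \text{ or }\ y^\omega\in W.
\end{equation}
Then $W$ is finitely sortable.
\end{lemma}
\begin{proof}
We first check that every such objective satisfies the hypothesis of Theorem~\ref{thm:co}. In a one-player arena, call a closed walk good if its label $x$ satisfies $x^\omega\in W$. A state that has a winning path has an ultimately periodic one, so it can reach a good closed walk. A shortest such walk is a simple cycle, since otherwise we could rotate it, cut it in two, and apply~\eqref{eq:twoloops}. Follow this cycle, steer towards it from all the states that can reach it, and repeat with the remaining states.

Now fix a deterministic parity automaton for $W$, with priorities on transitions. The rule lets $k_n$ encode the state $q_n$ reached after $w_1\cdots w_{n-1}$. It is finite, and we show that it sorts $W$.

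The \emph{type} of a word $w\in C^+$ maps each state $q$ to the state reached from $q$ by $w$ and the largest priority on the way. There are finitely many types. Whether an infinite product of words is in $W$ depends only on their types.

Take a deal whose word is in $W$. Let $e_n=(i_n,q_n,\text{type of }w_n)$, and let $T$ be the set of triples that occur infinitely often. Let $J$ be the set of pairs $(i,q)$ that begin a triple in $T$, and for $j\in J$ let $T_j$ be the set of triples in $T$ that begin with $j$. View a triple as an edge that leaves its state $q$, with the target and the priority given by its type. Then $T$ is a strongly connected graph whose largest priority is accepting. For each $e\in T$ fix a word $x_e$ of the corresponding type.

Consider the alphabet $T\cup\{\bot\}$, and let $x_\bot$ be the empty word. Call an infinite word over this alphabet \emph{unfair} if, for some $j$, some but not all letters of $T_j$ occur in it infinitely often. Let $W'$ consist of the unfair words and of the words $\gamma_1\gamma_2\cdots$ for which $x_{\gamma_1}x_{\gamma_2}\cdots$ is infinite and in $W$. Both parts of $W'$ are shift-invariant, $\omega$-regular and satisfy~\eqref{eq:twoloops}. The same then holds for $W'$, so Theorem~\ref{thm:co} applies to it.

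Play $W'$ on the following simple arena. From a central state, Player~1 picks $j\in J$, with colour $\bot$. Player~2 then picks $e\in T_j$, with colour $e$, and the play returns to the centre. Player~1 can win as follows. He keeps a token on a vertex $q$ of the graph $T$. On successive visits of the token to $q$ he plays the pairs $(i,q)\in J$ in turn, and he moves the token along the edge that Player~2 picks. If the play is not unfair, every edge that leaves a vertex visited infinitely often is used infinitely often. By strong connectivity every edge of $T$ is. The automaton therefore accepts the product of the words $x_e$ from the initial position of the token. That state is reachable and $W$ is shift-invariant, so the product is in $W$.

By Theorem~\ref{thm:co}, Player~1 also wins by always playing the same $j$. From some point on, the triples $e_n$ of the words placed on pile $j$ lie in $T_j$, and each element of $T_j$ occurs infinitely often among them. Let Player~2 play this sequence. The play is in $W'$ and is not unfair, so the product of the words $x_{e_n}$ is in $W$. A suffix of pile $j$ is a product of words of the same types. Hence pile $j$ is in $W$.
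\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The implication $1\Rightarrow2$ is trivial, and $4\Rightarrow1$ is Theorem~\ref{thm:main}. For $2\Rightarrow3$, use Proposition~\ref{prop:affine} and the MDP with one state and two loops labelled $x$ and $y$.

Assume item~3, with $f$ not constant. We have $f(c^nu)-f(c^\omega)=\lambda_c^n(f(u)-f(c^\omega))$, and $f$ has finite range, so each $\lambda_c$ is $0$ or $1$. Let $B=\{c:\lambda_c=1\}$. For $t<\min f$ the set $\{f_\infty>t\}$ is $C^\omega$. For $t\ge\min f$ it is the $\omega$-regular language $C^*\bigl(B^\omega\cap\{f>t\}\bigr)$. If this language contains $(xy)^\omega$, then $x,y\in B^+$. Since $f_\infty=f$ on $B^\omega$, item~3 gives~\eqref{eq:twoloops}. By Lemma~\ref{lem:regular}, the tail is finitely sortable.
\end{proof}

\begin{corollary}\label{cor:ptime}
An $\omega$-regular objective $W$ is half-positional if and only if it is half-positional on simple arenas and, for each colour $c$, the set $\{u:cu\in W\}$ is $\emptyset$, $W$ or $C^\omega$. This can be decided in polynomial time from a deterministic parity automaton.
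\end{corollary}
\begin{proof}
The second condition says that $W$ is shift-affine. The first implies~\eqref{eq:twoloops}, by considering two cycles through a common state. So Theorem~\ref{thm:regular} gives the equivalence. The first condition is decided by Theorem~\ref{thm:co}. The second consists of equivalence tests between deterministic parity automata, which take polynomial time.
\end{proof}

\paragraph{On the regularity hypothesis.}
Without it, item~2 of Theorem~\ref{thm:regular} does not imply item~1. Over $\{a,b,c,d\}$, let $W$ hold if $a$ has positive upper frequency, or the word ends in $d^\omega$, or each of $a,b,c$ occurs infinitely often. It is contained in the shift-invariant and submixing objective $W^+$ that asks for infinitely many $a$ or a suffix $d^\omega$. In a finite Markov chain, $W$ and $W^+$ agree almost surely. So in a finite MDP a deterministic and stationary optimal strategy for $W^+$ is also optimal for $W$.

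Now give Player~2 a state with a loop $d$ and an action $a$ that leads to a state of Player~1, from which actions $b$ and $c$ lead back. Player~1 wins by alternating. If he fixes one action, Player~2 wins by waiting longer and longer on the loop.

\section{The Converse Theorem}\label{sec:converse}

Formally, an extension of $W\subseteq C^\omega$ is an objective over $C\times D$, with $D$ countable, of the form
\[
 \{(u,u'):\ (u\in W\text{ and }u'\in K)\text{ or }u'\in V\},
\]
where $K\subseteq D^\omega$ is co-B\"uchi and $V\subseteq D^\omega$ is a shift-invariant and submixing objective.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If a finite rule sorts $W$, then by Proposition~\ref{prop:closure} the same rule, ignoring $D$, sorts every extension. Theorem~\ref{thm:main} then applies.

Conversely, suppose that $W$ is not finitely sortable. Consider the game in which, in round $n$, the dealer picks $i_n$, the sorter picks $k_n$, and the dealer picks $w_n$. The dealer wins if infinitely many piles are used, or if the word of the deal is in $W$ and no infinite pile is. This is a Borel game with countably many moves. A winning strategy for the sorter would be a finite rule that sorts $W$. By Borel determinacy~\cite{Mar75}, the dealer has a winning strategy $\rho$.

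Let $H$ be the countable set of finite sequences of triples $(i,k,w)$ that are consistent with $\rho$. The side, pile and word of a non-empty $h\in H$ are those of its last triple. Both sides occur, since otherwise the constant rule would beat $\rho$. Say that $h$ \emph{follows} $g$ if $g$ is a non-empty proper prefix of $h$, they have the same pile, and every triple strictly between their last triples goes to another pile that is already used in $g$.

\medskip\noindent\emph{The extension.}
Let $L$ be the free abelian group with basis $(e_{i,h})_{i\in\{1,2\},\,h\in H}$, equipped with the $\ell^1$ norm. A letter of $D$ is an element of $L$, which may be \emph{marked} or not. Let $K$ ask for finitely many marks. Let $V$ ask that the partial sums be unbounded in norm. The set $V$ is Borel and shift-invariant. It is submixing, because a partial sum of a shuffle of two words is the sum of a partial sum of each. Let $W^*$ be the resulting extension.

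\medskip\noindent\emph{The arena.}
The arena is deterministic, and every excursion from its pivot $\ps$ has three steps. At $\ps$, Player~1 picks a side $i$. Then Player~2 names some $g\in H$. Then Player~1 picks a non-empty $h\in H$ with side $i$, and the play returns to $\ps$. The first two steps have empty labels. The $C$-component of the third label is the word of $h$. Its first letter carries the vector $e_{i,h}-e_{i,g}$, and is marked unless $h$ follows $g$. Its other letters carry $0$ and are unmarked.

We show that $\ps$ has value $1$, and that its value drops to $0$ when either of its two actions is deleted. So $W^*$ is not locally positional.

\medskip\noindent\emph{With only side $i$, Player~2 wins.}
He first names the empty sequence, and afterwards always names the previous choice $h_n$ of Player~1. The partial sums telescope and have norm at most $2$, so $V$ fails. Suppose that $K$ holds. Then $h_{n+1}$ follows $h_n$ for all $n$ from some $N$ on. These sequences converge to an infinite play that is consistent with $\rho$ and uses only the piles used in $h_N$. As $\rho$ is winning, no infinite pile of this play is in $W$. The words of $h_N,h_{N+1},\dots$ form a suffix of one such pile. So $W$ fails.

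\medskip\noindent\emph{With both sides, Player~1 wins.}
He builds a single play consistent with $\rho$, adding one triple per excursion. Let $h$ be the part built so far. The \emph{head} of a pile used in $h$ is the longest prefix of $h$ with that pile. Player~1 picks the side $i$ that $\rho$ prescribes after $h$. If Player~2 names the head of a pile $(i,k)$, Player~1 takes this $k$. If Player~2 names any other $g$, Player~1 \emph{opens} a pile: he takes a number $k$ that is a pile number in neither $h$ nor $g$. In both cases he appends $(i,k,w)$ to $h$, where $w$ is the answer of $\rho$, and plays the new $h$.

The vectors telescope pile by pile. After any excursion their sum is
\[
 \sum_{(i,k)\text{ used}}\bigl(e_{i,\,\mathrm{head}(i,k)}-e_{i,\,g(i,k)}\bigr),
\]
where $g(i,k)$ is the sequence that was named when $(i,k)$ was opened. This sequence was not a head on side $i$ when it was named. It never becomes one, because all heads created from then on contain the pile number $k$. So nothing cancels, and the norm of the sum is twice the number of piles used. If infinitely many piles are opened, $V$ holds.

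Otherwise $W$ holds, because $\rho$ is winning. Moreover, once the last pile has been opened, each pile causes at most one further mark: after it has been extended once more, its head uses all the piles, and each new head follows the previous one. So $K$ holds as well. In both cases the play is in $W^*$.
\end{proof}

The counterexample above is deterministic. Consequently, if all extensions of a shift-invariant objective are locally positional on deterministic arenas, then they are locally positional on stochastic arenas too.

\end{document}
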